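\documentclass[12pt]{article}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vc}{{\mathbf c}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Ding-Iohara algebras, shuffle products\\[3pt] and quantum vertex algebras}
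\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give an elementary proof of the theorem of Li, Tan and Wang that the vacuum module $V_{\A(h)}$ is a non-degenerate quantum vertex algebra whose $\phi$-coordinated modules, for $h(z)=g(e^z)$, are the restricted modules for the Ding-Iohara algebra $\widetilde{\A}(g)$. All the structure maps are given by closed formulas in terms of correlation functions. Non-degeneracy follows from a shuffle product and polynomial interpolation, with no use of a basis, a filtration or an auxiliary vertex algebra. The same shuffle product gives the basis of P-B-W type.
\end{abstract}

\section{Introduction}

The subject of this paper is a theorem of Li, Tan and Wang \cite{LTW} on the algebras $\widetilde{\A}(g)$, a level zero form of the algebras of Ding and Iohara \cite{DI}. The parameter is a rational function $g$ with $g(z)g(1/z)=1$. The generators are the coefficients of $E(z)=\sum_n E_nz^{-n}$ and of two similar series $F(z),\Psi(z)$, and the relations are
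\begin{align*}
&E(z)E(w)=\iota_{w,z}(g(w/z))E(w)E(z), && F(z)F(w)=\iota_{w,z}(g(z/w))F(w)F(z),\\
&\Psi(z)E(w)=\iota_{w,z}(g(w/z))E(w)\Psi(z), && \Psi(z)F(w)=\iota_{w,z}(g(z/w))F(w)\Psi(z),\\
&[E(z),F(w)]=\delta(w/z)\Psi(w), && [\Psi(z),\Psi(w)]=0.
\end{align*}
For $h(z)\in\C[[z]]$ with $h(z)h(-z)=1$ there is an additive version $\A(h)$. Its generating series are $a(z)=\sum_n a_nz^{-n-1}$ for $a=e,f,\psi$, and in its relations $h(w-z)$, $h(z-w)$ and $z^{-1}\delta(w/z)$ replace $g(w/z)$, $g(z/w)$ and $\delta(w/z)$. Let $V_{\A(h)}$ be the universal vacuum $\A(h)$-module. The main result of \cite{LTW} has three parts.
\begin{itemize}
\item[(A)] $V_{\A(h)}$ is a weak quantum vertex algebra, and every restricted $\A(h)$-module is a module for it (\cite{LTW}, Theorem 3.8).
\item[(B)] $V_{\A(h)}$ is a non-degenerate quantum vertex algebra, and it has a basis of P-B-W type (\cite{LTW}, Corollary 4.5, Theorem 4.6, Proposition 4.8).
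\item[(C)] If $h(z)=g(e^z)$, then $\phi$-coordinated $V_{\A(h)}$-modules are the same as restricted $\widetilde{\A}(g)$-modules (\cite{LTW}, Theorem 5.9).
\end{itemize}

In \cite{LTW}, parts (A) and (C) are deduced from the general theories of $\cS$-local and $\cS_{trig}$-local sets of fields (see \cite{Li-nonlocal}, \cite{Li-phi}). Most of the work goes into (B). There one writes $h(z)=\pm q(-z)/q(z)$, twists the vertex algebra of a loop algebra by a pseudo-automorphism, and compares filtrations to obtain a basis. The minus sign requires a second construction with a superalgebra. One then passes to an associated graded algebra, quotes its non-degeneracy from Karel and Li \cite{KL}, and returns to $V_{\A(h)}$ by a result of \cite{Li-const}. Twisting of this kind has since become a general method of deformation by vertex bialgebras (see \cite{JKLT}, \cite{Kong}), which also produces Yang-Baxter operators. The earlier proofs of non-degeneracy known to us all depend on irreducibility or on a basis of P-B-W type (see \cite{EK}, \cite{Li-const}, \cite{KL}).

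In this paper, we prove (A), (B) and (C) directly. We describe $V=V_{\A(h)}$ by a universal property: a linear map out of $V$ is a family of series that obeys an exchange rule and a residue rule. We call such a family a correlator. Vertex operators and the Yang-Baxter operator are then defined by writing down correlators. For non-degeneracy one has to recover $v_1\otimes\cdots\otimes v_m$ from $Y(v_1,x_1)\cdots Y(v_m,x_m)\vac$, in which the generating fields sit in $m$ clusters around the points $x_1,\dots,x_m$. A shuffle product distributes these fields among $m$ tensor factors in all possible ways. We weight the $r$-th factor by a polynomial that vanishes to high order at each $x_s$ with $s\ne r$, and only the original distribution survives. This argument needs no factorization of $h$ and does not distinguish the cases $h(0)=\pm1$. From the theory of quantum vertex algebras we use only the definitions. The study of irreducible graded $\widetilde{\A}(g)$-modules that follows (C) in \cite{LTW} is a separate matter, which we do not revisit.

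The tools have well known sources. Dual spaces of modules were described by correlation functions in \cite{FS} and \cite{FKLMM}, and state spaces were built from amplitudes in \cite{GG}. Our shuffle product is a variant of those of Feigin and Odesskii \cite{FO} and Rosso \cite{Ro}; Enriquez \cite{En} related shuffle algebras to correlation functions of Drinfeld currents. Defining $Y$ and $\cS$ on generating series by shifting their arguments is the method of Etingof and Kazhdan \cite{EK}, which Ko\v{z}i\'c \cite{Ko} used for $\phi$-coordinated modules. The proof of non-degeneracy by interpolation is, as far as we know, new.

The paper is arranged as follows. Section 2 contains notation and definitions. In Section 3 we introduce correlators, prove (A), and write down the Yang-Baxter operator. In Section 4 we prove (B), and in Section 5 we prove (C).

\section{Preliminaries}

In this section, we fix our conventions on formal series and state the definitions. The ground field is $\C$, $\N=\{0,1,2,\dots\}$, and $\E(W)=\Hom(W,W((x)))$ for a vector space $W$.

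For a vector space $U$ and a list of variables $t=(t_1,\dots,t_n)$, set
$$U((t))=U[[t_1,\dots,t_n]][t_1^{-1},\dots,t_n^{-1}],\qquad \Delta(t)=\prod_{i<j}(t_i-t_j).$$
The space $U((t_1))\cdots((t_n))$ contains $U((t))$ and is a vector space over the field $\C((t_1))\cdots((t_n))$. So a fraction $F$ with numerator in $U((t))$ and with polynomial denominator has an expansion $\iota_tF\in U((t_1))\cdots((t_n))$, and the map $\iota_t$ is injective.

Let $F\in\Delta(t)^{-1}U((t))$. For two of the variables, say $x$ and $y$, set $\Res_{x=y}F=((x-y)F)|_{x=y}$. This residue vanishes exactly when $x-y$ divides $\Delta F$. If $x$ and $y$ are adjacent, then
\begin{equation}\label{delta}
\iota_{\dots,x,y,\dots}F-\iota_{\dots,y,x,\dots}F=x^{-1}\delta(y/x)\,\iota_{\dots,y,\dots}\Res_{x=y}F .
\end{equation}
Indeed, the two expansions of $(x-y)F$ coincide, and those of $(x-y)^{-1}$ differ by $x^{-1}\delta(y/x)$.

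The next three notions come from \cite{Li-nonlocal}, \cite{EK} and \cite{Li-phi}.

\begin{definition}
A {\em weak quantum vertex algebra} consists of a vector space $V$, a vector $\vac$ and a linear map $Y(\cdot,x):V\to\E(V)$ with the following properties. First, $Y(\vac,x)=1$ and $Y(v,x)\vac\in v+xV[[x]]$. Second, for $u,v,\xi\in V$ there is $l\in\N$ with
\begin{equation}\label{wa}
(x_0+x_2)^lY(u,x_0+x_2)Y(v,x_2)\xi=(x_0+x_2)^lY(Y(u,x_0)v,x_2)\xi .
\end{equation}
Third, for $u,v\in V$ there are $k\in\N$ and $\sum_i v^{(i)}\otimes u^{(i)}\otimes f_i(x)\in V\otimes V\otimes\C((x))$ with
\begin{equation}\label{sloc}
(x_1-x_2)^k\Big(Y(u,x_1)Y(v,x_2)-\sum_if_i(x_2-x_1)Y(v^{(i)},x_2)Y(u^{(i)},x_1)\Big)=0.
\end{equation}
It is a {\em quantum vertex algebra} if this tensor is $\cS(x)(v\otimes u)$ for a given linear map $\cS(x):V\otimes V\to V\otimes V\otimes\C((x))$ such that, with $\D v=v_{-2}\vac$,
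\begin{gather}
\cS(x)\cS^{21}(-x)=1,\quad
\cS^{12}(x)\cS^{13}(x+y)\cS^{23}(y)=\cS^{23}(y)\cS^{13}(x+y)\cS^{12}(x),\label{S1}\\
\cS(x)(\vac\otimes v)=\vac\otimes v,\qquad [\D\otimes1,\cS(x)]=-\tfrac{d}{dx}\cS(x),\label{S2}\\
\cS(x_1)(Y(x_2)\otimes1)=(Y(x_2)\otimes1)\cS^{23}(x_1)\cS^{13}(x_1+x_2).\label{S3}
\end{gather}
A {\em $V$-module} is a space $W$ with a linear map $Y_W(\cdot,x):V\to\E(W)$ such that $Y_W(\vac,x)=1$ and the analogue of (\ref{wa}) holds for $\xi\in W$.
\end{definition}

Conditions (\ref{wa}) and (\ref{sloc}) together are the standard equivalent form of the $\cS$-Jacobi identity used in \cite{LTW} (see \cite{Li-const}, Remark 2.4).

\begin{definition}
$V$ is {\em non-degenerate} if, for each $m\ge1$ and $K=\C((x_1))\cdots((x_m))$, the following $K$-linear map is injective:
$$Z_m:K\otimes V^{\otimes m}\to V((x_1))\cdots((x_m)),\qquad v_1\otimes\cdots\otimes v_m\mapsto Y(v_1,x_1)\cdots Y(v_m,x_m)\vac .$$
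\end{definition}

\begin{definition}
Let $\phi(x,z)=xe^z$. A {\em $\phi$-coordinated $V$-module} is a space $W$ with a linear map $Y_W(\cdot,x):V\to\E(W)$ such that $Y_W(\vac,x)=1$ and such that for all $u,v\in V$ there is a fraction $G\in\Hom(W,W((x_1,x_2)))[(x_1-x_2)^{-1}]$ with
\begin{equation}\label{assoc}
Y_W(u,x_1)Y_W(v,x_2)=\iota_{x_1,x_2}G,\qquad Y_W(Y(u,x_0)v,x_2)=G(\phi(x_2,x_0),x_2).
\end{equation}
Here $\phi(x_2,x_0)-x_2$ is inverted in $\C((x_2))((x_0))$.
\end{definition}

\begin{rmk}\label{rwa}
Condition (\ref{assoc}) with $\phi(x,z)=x+z$ implies (\ref{wa}) on $W$. To see this, choose $k,l$ so that $x_1^l(x_1-x_2)^kG\xi\in W[[x_1,x_2]][x_2^{-1}]$. On this series the substitutions $x_1=x_0+x_2$ and $x_1=x_2+x_0$ agree, and they give the two sides of (\ref{wa}) multiplied by $x_0^k$.
\end{rmk}

\section{Algebra $\A(h)$ and quantum vertex algebra $V_{\A(h)}$}

In this section, we construct $V_{\A(h)}$ as the target of a universal correlator and read off its quantum vertex algebra structure. Fix $h(z)\in\C[[z]]$ with $h(z)h(-z)=1$.

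Let $\B=\{e,f,\psi\}$. Define a symmetric pairing on $\B$ by
\begin{equation}\label{pair}
\pr ee=1,\quad \pr ff=-1,\quad \pr ef=0,\qquad \pr{\psi}{a}=\pr ea+\pr fa\quad(a\in\B).
\end{equation}
Set $c_{ef}=1$, $c_{fe}=-1$, and $c_{ab}=0$ for the other pairs. To treat the two algebras together, we use the following notation, where in case (II) we assume $h(z)=g(e^z)$:
$$\begin{array}{lllll}
\text{(I)} & \A(h): & \phi(x,z)=x+z, & \gamma(x,y)=h(y-x), & \mu(y)=1;\\[2pt]
\text{(II)} & \widetilde{\A}(g): & \phi(x,z)=xe^z, & \gamma(x,y)=g(y/x), & \mu(y)=y.
\end{array}$$
In case (II) we also write $e(x),f(x),\psi(x)$ for $E(x),F(x),\Psi(x)$. In either case, a {\em restricted module} is a space $W$ with fields $e(x),f(x),\psi(x)\in\E(W)$ such that, on every vector,
\begin{equation}\label{rel}
a(x)b(y)-\iota_{y,x}\big(\gamma(x,y)^{\pr ab}\big)\,b(y)a(x)=c_{ab}\,\mu(y)\,x^{-1}\delta(y/x)\,\psi(y)
\end{equation}
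for $ab=ee,\ ff,\ \psi e,\ \psi f,\ ef,\ \psi\psi$.

Then (\ref{rel}) holds for all nine pairs. The relation for $fe$ restates the one for $ef$. Since $[e(x),f_0]=\psi(x)$, the commutator of the relation for $ee$ with $f_0$ is the sum of the relations for $\psi e$ and $e\psi$, which proves the latter. The relation for $f\psi$ follows in the same way from $[e_0,f(x)]=\psi(x)$.

Bold letters denote words $\va=a_1\cdots a_n$ in $\B$, the empty word included. A vector $\xi$ in an $\A(h)$-module is a {\em vacuum vector} if $a_n\xi=0$ for all $a\in\B$, $n\ge0$.

\begin{lem}\label{product}
Let $W$ be a restricted module, in case {\rm(I)} or {\rm(II)}. For every word $\va$ we have $a_1(t_1)\cdots a_n(t_n)=\iota_tP_\va(t)$ with a unique $P_\va(t)\in\Delta(t)^{-1}\Hom(W,W((t)))$, and
\begin{align}
P_{\cdots ab\cdots}(\dots,x,y,\dots)&=\gamma(x,y)^{\pr ab}P_{\cdots ba\cdots}(\dots,y,x,\dots),\label{P1}\\
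\Res_{x=y}P_{\cdots ab\cdots}(\dots,x,y,\dots)&=c_{ab}\,\mu(y)P_{\cdots\psi\cdots}(\dots,y,\dots).\label{P2}
\end{align}
In case {\rm(I)}, $P_\va(t)\xi\in\Delta(t)^{-1}W[[t]]$ for every vacuum vector $\xi$.
\end{lem}

\begin{proof}
The right side of (\ref{rel}) is killed by $x-y$. So in $\Delta(t)a_1(t_1)\cdots a_n(t_n)\xi$ we may move $a_i(t_i)$ next to $\xi$, at the cost of factors in $\C((t_j))((t_i))$ with $j>i$. Hence the powers of each $t_i$ are bounded below. In case (I) these factors are power series, so the bound is $0$ if $\xi$ is a vacuum vector. Relation (\ref{rel}), multiplied by $\Delta(t)$, gives (\ref{P1}). By (\ref{P1}), the two terms on the left of (\ref{rel}), inserted in a product of fields, are the two expansions of $P_{\cdots ab\cdots}$ that occur in (\ref{delta}). This gives (\ref{P2}).
\end{proof}

The lemma suggests the following notion:

\begin{definition}
A {\em correlator} with values in a vector space $U$ is a family of fractions $F_\va(t)\in\Delta(t)^{-1}U[[t_1,\dots,t_n]]$, one for each word $\va=a_1\cdots a_n$, such that
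\begin{align}
F_{\cdots ab\cdots}(\dots,x,y,\dots)&=h(y-x)^{\pr ab}F_{\cdots ba\cdots}(\dots,y,x,\dots),\label{C1}\\
\Res_{x=y}F_{\cdots ab\cdots}(\dots,x,y,\dots)&=c_{ab}F_{\cdots\psi\cdots}(\dots,y,\dots).\label{C2}
\end{align}
\end{definition}

\begin{rmk}\label{weight}
Let $\alpha_e,\alpha_f$ be power series in one variable over a commutative algebra that acts on $U$, and set $\alpha_\psi=\alpha_e\alpha_f$. Multiplying each $F_\va(t)$ by $\prod_i\alpha_{a_i}(t_i)$ clearly preserves (\ref{C1}) and (\ref{C2}).
\end{rmk}

Once denominators are cleared, (\ref{C1}) and (\ref{C2}) are linear relations among the Taylor coefficients of the series $\Delta F_\va$, each with finitely many terms. Let $V$ be the vector space with one generator for each of these coefficients, subject to these relations. It carries a tautological correlator $\Omega$ with the following property:
\begin{quote}
{\em For every correlator $F$ with values in $U$ there is a unique linear map $V\to U$ that sends $\Omega_\va$ to $F_\va$ for all $\va$.}
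\end{quote}
Set $\vac=\Omega_\emptyset$. It is nonzero, because $F_\emptyset=1$ and $F_\va=0$ for $\va\ne\emptyset$ define a correlator. For $a\in\B$ we denote the vector $\Omega_a(0)$ again by $a$.

Below, $z,w,z^1,z^2,\dots$ are lists of variables, and $x+z$, $\phi(x,z)$ are formed entrywise. Factors such as $(x-z_i)^{-1}$ or $(x_1+z_i-x_2-w_j)^{-1}$ are expanded in nonnegative powers of the entries of $z$ and $w$. An identity is read by multiplying it by $\Delta(z)\Delta(w)\cdots$ and comparing Taylor coefficients in $z,w,\dots$.

\begin{prop}\label{vacuum}
The formula $a(x)\Omega_\vb(z)=\Omega_{a\vb}(x,z)$ makes $V$ a restricted $\A(h)$-module, generated by the vacuum vector $\vac$, and
\begin{equation}\label{iota}
a_1(t_1)\cdots a_n(t_n)\vac=\iota_t\Omega_\va(t).
\end{equation}
For every vacuum vector $\xi$ in a restricted $\A(h)$-module $W$, there is a unique module map $V\to W$ sending $\vac$ to $\xi$. Thus $V=V_{\A(h)}$.
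\end{prop}

\begin{proof}
For fixed $a$, the family $\Omega_{a\vb}(x,z)$ indexed by $\vb$ is a correlator with values in $V((x))$, so it defines $a(x)\in\E(V)$. Induction on $n$ gives (\ref{iota}). Hence $\vac$ is a vacuum vector, and the coefficients of the series (\ref{iota}) span $V$. On these series, (\ref{rel}) follows from (\ref{C1}), (\ref{delta}) and (\ref{C2}). Finally, $P_\va(t)\xi$ is a correlator by Lemma \ref{product}. The resulting map $V\to W$ sends (\ref{iota}) to $a_1(t_1)\cdots a_n(t_n)\xi$, so it is a module map.
\end{proof}

Next, we define vertex operators on all restricted modules at once.

\begin{prop}\label{fields}
Let $W$ be a restricted module, in case {\rm(I)} or {\rm(II)}. The formula
\begin{equation}\label{YW}
Y_W(\Omega_\va(z),x)=P_\va(\phi(x,z))
\end{equation}
defines a linear map $V\to\E(W)$ with $Y_W(\vac,x)=1$ and $Y_W(a,x)=a(x)$ for $a\in\B$. Moreover,
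\begin{multline}\label{YY}
Y_W(\Omega_{\va^1}(z^1),x_1)\cdots Y_W(\Omega_{\va^m}(z^m),x_m)\\
=\iota_{x_1,\dots,x_m}P_{\va^1\cdots\va^m}(\phi(x_1,z^1),\dots,\phi(x_m,z^m)).
\end{multline}
\end{prop}

\begin{proof}
In both cases $\gamma(\phi(x,z_1),\phi(x,z_2))=h(z_2-z_1)$. Also, $\phi(x,z_1)-\phi(x,z_2)$ is $z_1-z_2$ times a unit of $\C[x^{\pm1}][[z_1,z_2]]$, and this unit equals $\mu(\phi(x,z_2))$ at $z_1=z_2$. So (\ref{P1}) and (\ref{P2}) say that $P_\va(\phi(x,z))$ is a correlator with values in $\E(W)$, and $Y_W$ is well defined. Words of length $0$ and $1$ give its values on $\vac$ and on $\B$.

Write $N_\va=\Delta P_\va$ and $Q=\Delta(t^1,\dots,t^m)/\prod_r\Delta(t^r)$. By the definition of $P_\va$,
$$Q\cdot N_{\va^1}(t^1)\cdots N_{\va^m}(t^m)=N_{\va^1\cdots\va^m}(t^1,\dots,t^m).$$
Substitute $t^r=\phi(x_r,z^r)$. The polynomial $Q$ becomes a power series in $z^1,\dots,z^m$ whose constant term is a product of differences $x_r-x_s$. Dividing by it, we get (\ref{YY}). Note that each Taylor coefficient of $Q^{-1}$ has a power of $\Delta(x_1,\dots,x_m)$ as denominator.
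\end{proof}

Let $Y=Y_V$, for the $\A(h)$-module $V$. Since $P_\va(t)\vac=\Omega_\va(t)$, we have
\begin{equation}\label{Z}
Y(\Omega_{\va^1}(z^1),x_1)\cdots Y(\Omega_{\va^m}(z^m),x_m)\vac
=\iota_{x_1,\dots,x_m}\Omega_{\va^1\cdots\va^m}(x_1+z^1,\dots,x_m+z^m).
\end{equation}
Taking first $m=1$, and then $m=2$ with $x_2=0$, we get
\begin{equation}\label{Y}
Y(\Omega_\va(z),x)\vac=\Omega_\va(x+z),\qquad Y(\Omega_\va(z),x)\Omega_\vb(w)=\Omega_{\va\vb}(x+z,w).
\end{equation}

\begin{lem}\label{lassoc}
Condition {\rm(\ref{assoc})} holds on every restricted module $W$, in both cases.
\end{lem}

\begin{proof}
Set $G=P_{\va\vb}(\phi(x_1,z),\phi(x_2,w))$. By the last proof, the Taylor coefficients of $\Delta(z)\Delta(w)G$ are fractions of the required form, and
$$\iota_{x_1,x_2}G=Y_W(\Omega_\va(z),x_1)Y_W(\Omega_\vb(w),x_2).$$
Since $\phi(\phi(x_2,x_0),z)=\phi(x_2,x_0+z)$, the substitution $x_1=\phi(x_2,x_0)$ turns $G$ into $Y_W(\Omega_{\va\vb}(x_0+z,w),x_2)$. By (\ref{Y}) this is $Y_W(Y(\Omega_\va(z),x_0)\Omega_\vb(w),x_2)$.
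\end{proof}

Set $H_{\va,\vb}(z,w)=\prod_{i,j}h(z_i-w_j)^{\pr{a_i}{b_j}}$. The main result of this section is:

\begin{thm}\label{thmA}
$(V,Y,\vac)$ is the unique weak quantum vertex algebra structure on $V=V_{\A(h)}$ with vacuum $\vac$ and $Y(a,x)=a(x)$ for $a\in\B$. It is a quantum vertex algebra with
\begin{equation}\label{S}
\cS(x)\big(\Omega_\va(z)\otimes\Omega_\vb(w)\big)=H_{\va,\vb}(x+z,w)\,\Omega_\va(z)\otimes\Omega_\vb(w).
\end{equation}
Every restricted $\A(h)$-module $W$ has a unique $V$-module structure with $Y_W(a,x)=a(x)$ for $a\in\B$.
\end{thm}

\begin{proof}
The axioms on $\vac$ follow from Proposition \ref{fields} and (\ref{Y}). Lemma \ref{lassoc} and Remark \ref{rwa} give (\ref{wa}) on $V$ and on $W$. Both uniqueness claims hold because $\vac$ generates $V$ and (\ref{wa}) determines the vertex operator of $a_nv$ from those of $a$ and $v$.

By (\ref{pair}) and Remark \ref{weight}, the right side of (\ref{S}) satisfies (\ref{C1}) and (\ref{C2}) in $\va$ and in $\vb$ separately. So (\ref{S}) defines a linear map $V\otimes V\to V\otimes V\otimes\C[[x]]$. Repeated use of (\ref{P1}) gives
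$$P_{\va\vb}(x_1+z,x_2+w)=H_{\vb,\va}(x_2-x_1+w,z)\,P_{\vb\va}(x_2+w,x_1+z).$$
Take a Taylor coefficient in $z,w$ and clear its denominator. By (\ref{YY}), the result is (\ref{sloc}) with the tensor $\cS(x)(v\otimes u)$.

Each $\cS^{ij}$ multiplies a tensor product of series $\Omega$ by a scalar series. These scalars commute and $h(z)h(-z)=1$, so (\ref{S1}) holds. By (\ref{Y}), $\D\Omega_\va(z)=\sum_i\partial_{z_i}\Omega_\va(z)$. As $H_{\emptyset,\vb}=1$, and as $\sum_i\partial_{z_i}$ and $\partial_x$ agree on $H_{\va,\vb}(x+z,w)$, we get (\ref{S2}). Finally, both sides of (\ref{S3}) send $\Omega_\va(z)\otimes\Omega_\vb(w)\otimes\Omega_\vc(w')$ to
$$H_{\va,\vc}(x_1+x_2+z,w')\,H_{\vb,\vc}(x_1+w,w')\,\Omega_{\va\vb}(x_2+z,w)\otimes\Omega_\vc(w'),$$
which completes the proof.
\end{proof}

\begin{rmk}
In \cite{LTW}, $V_{\A(h)}$ is required to be universal only among vacuum modules with an operator $d$ such that $d\vac=0$ and $[d,a(x)]=\frac{d}{dx}a(x)$. The formula for $\D\Omega_\va$ shows that $\D$ is such an operator on $V$, so the two definitions agree.
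\end{rmk}

\section{Non-degeneracy of quantum vertex algebra $V_{\A(h)}$}

In this section, we show that correlators can be multiplied. From this we deduce non-degeneracy and, independently of it, the basis theorem.

Let $\va$ be a word of length $n$. A {\em coloring} is a map $\kappa:\{1,\dots,n\}\to\{1,\dots,m\}$. Let $\va_{\kappa,r}$ and $t_{\kappa,r}$ be the subword and the sublist of variables in the positions of color $r$, and set
$$h_\kappa(t)=\prod_{i<j,\ \kappa(i)>\kappa(j)}h(t_j-t_i)^{\pr{a_i}{a_j}}\in\C[[t]].$$

\begin{lem}\label{shuffle}
Let $F^1,\dots,F^m$ be correlators with values in $U_1,\dots,U_m$. Then
\begin{equation}\label{sh}
(F^1*\cdots*F^m)_\va(t)=\sum_\kappa h_\kappa(t)\,F^1_{\va_{\kappa,1}}(t_{\kappa,1})\otimes\cdots\otimes F^m_{\va_{\kappa,m}}(t_{\kappa,m})
\end{equation}
is a correlator with values in $U_1\otimes\cdots\otimes U_m$.
\end{lem}

\begin{proof}
The denominator of each term divides $\Delta(t)$. Consider adjacent letters $a,b$ with variables $x,y$ and colors $r,s$, and interchange them together with their variables and colors. If $r=s$, then $h_\kappa$ is unchanged and $F^r$ supplies the factor in (\ref{C1}). If $r\ne s$, only $h_\kappa$ changes: it loses the factor $h(y-x)^{\pr ab}$ when $r>s$, and it gains the inverse factor $h(x-y)^{\pr ab}$ when $r<s$. So (\ref{C1}) holds term by term.

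Only the terms with $r=s$ can have a pole at $x=y$, and they correspond to the colorings of the word in which $\psi$ replaces $ab$. If $c_{ab}\ne0$, then by (\ref{pair}) $h_\kappa|_{x=y}$ is the factor attached to this shorter word. So (\ref{C2}) follows from (\ref{C2}) for $F^r$.
\end{proof}

We now come to the central result.

\begin{thm}\label{thmB}
The quantum vertex algebra $V=V_{\A(h)}$ is non-degenerate.
\end{thm}

\begin{proof}
Fix $m$, write $x=(x_1,\dots,x_m)$, and let $R=\C[[x]][\Delta(x)^{-1}]$, a subring of $K$. By (\ref{Z}), $Z_m$ maps $V^{\otimes m}$ into the $R$-module $V[[x]][\Delta(x)^{-1}]$. The space $V^{\otimes m}$ is spanned by the Taylor coefficients of the series
$$T(z)=\Delta(z^1)\Omega_{\va^1}(z^1)\otimes\cdots\otimes\Delta(z^m)\Omega_{\va^m}(z^m),$$
for all choices of words. Let $v_1,\dots,v_\ell$ be linearly independent vectors, each of which is such a coefficient. It suffices to show that the $Z_m(v_j)$ are linearly independent over $K$. Choose $M$ so that each $v_j$ is the coefficient of a monomial of degree less than $M$.

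Apply the Chinese remainder theorem in $\C(x)[y]$ and clear denominators. This gives polynomials $p_1(y),\dots,p_m(y)\in\C[x][y]$ and $0\ne\rho\in\C[x]$ with
\begin{equation}\label{crt}
p_r(x_s+y)\equiv\delta_{rs}\,\rho\pmod{y^M}\qquad(1\le r,s\le m).
\end{equation}
Set $d(e)=d(f)=1$ and $d(\psi)=2$. Conditions (\ref{C1}) and (\ref{C2}) are invariant under a common translation of the variables. So, by Remark \ref{weight},
$$F^r_\va(t)=\Omega_\va(t-x_r)\prod_ip_r(t_i)^{d(a_i)}$$
is a correlator with values in $V[[x]]$. The product $F^1*\cdots*F^m$, followed by the multiplication $V[[x]]^{\otimes m}\to V^{\otimes m}[[x]]$, defines a linear map $L:V\to V^{\otimes m}[[x]]$. Extend it by $L(\sum_ku_kx^k)=\sum_kL(u_k)x^k$ and by localization to an $R$-linear map
$$L:\ V[[x]][\Delta(x)^{-1}]\to V^{\otimes m}[[x]][\Delta(x)^{-1}].$$

Let $\va=\va^1\cdots\va^m$ and $t=(x_1+z^1,\dots,x_m+z^m)$. By (\ref{Z}),
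$$LZ_m(T(z))=\Delta(z^1)\cdots\Delta(z^m)\,(F^1*\cdots*F^m)_\va(t).$$
Expand the right side by (\ref{sh}). Poles between two variables of the same block $z^r$ are cancelled by $\Delta(z^r)$, and the differences $t_i-t_j$ between distinct blocks are units of $R[[z]]$. So the term of a coloring $\kappa$ is $\prod_ip_{\kappa(i)}(t_i)^{d(a_i)}$ times a power series in $z$. If some position in the block $\va^s$ has a color other than $s$, then by (\ref{crt}) this term contains no monomial in $z$ of degree less than $M$. Exactly one coloring remains, namely the one that gives each block $\va^s$ the color $s$. It has $h_\kappa=1$, and by (\ref{crt}) its term agrees with $\rho^{\sum_id(a_i)}\,T(z)$ in degrees less than $M$. Therefore
$$LZ_m(v_j)=\rho^{d_j}v_j\qquad\text{for some }d_j\in\N\quad(1\le j\le\ell).$$

Hence the $Z_m(v_j)$ are linearly independent over $R$. Their coordinates in any basis of $V$ form a matrix with $\ell$ independent rows over the domain $R$. This matrix has a nonzero $\ell\times\ell$ minor, so its rows are also independent over $K$.
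\end{proof}

In particular, since $Z_2$ is injective, (\ref{S}) is the only operator $\cS(x)$ compatible with (\ref{sloc}). As a second application of Lemma \ref{shuffle}, we have:

\begin{prop}\label{pbw}
Let $V_n$ be the span of the vectors obtained from $\vac$ by applying at most $n$ modes of $e,f,\psi$. Then $V_n$ has a basis formed by the vectors
\begin{equation}\label{mon}
e_{-m_1}\cdots e_{-m_r}f_{-n_1}\cdots f_{-n_s}\psi_{-k_1}\cdots\psi_{-k_l}\vac\qquad(r+s+l\le n),
\end{equation}
where $(m_i)$, $(n_i)$, $(k_i)$ are weakly decreasing sequences of positive integers, the first two being strictly decreasing if $h(0)=-1$.
\end{prop}

\begin{proof}
For $\va$ of length $n$ and $k\in\N^n$, let $v_{\va,k}$ be the coefficient of $t^k$ in (\ref{iota}), and let $|k|=\sum_ik_i$. Call $(n,|k|)$ the size of $(\va,k)$, and order sizes lexicographically. Call $(\va,k)$ {\em ordered} if it labels a monomial of the form (\ref{mon}).

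We first prove spanning. By (\ref{C2}) and (\ref{C1}), all residues of $\Omega_\va$ vanish modulo $V_{n-1}$, so $\Omega_\va$ is a power series modulo $V_{n-1}$. Hence the $v_{\va,k}$ span $V_n/V_{n-1}$. In this quotient, (\ref{C1}) shows that interchanging two adjacent modes multiplies $v_{\va,k}$ by $h(0)^{\pr{a_i}{a_{i+1}}}$, up to terms with smaller $|k|$. If the two modes are equal and this sign is $-1$, then $v_{\va,k}$ is itself a combination of such terms. By induction on size, the vectors (\ref{mon}) span $V_n$.

For $a\in\B$ and $j\in\N$, define a scalar correlator $\theta=\theta^{a,j}$ as follows. Set $\theta_a(y)=y^j$. If $a=\psi$, set also $\theta_{ef}(x,y)=\theta_{fe}(y,x)=y^j/(x-y)$. All other components, including $\theta_\emptyset$, are zero. Conditions (\ref{C1}) and (\ref{C2}) are immediate. For an ordered $(\va,k)$ of length $n$, let $\lambda:V\to\C$ be the functional given by $\theta^{a_1,k_1}*\cdots*\theta^{a_n,k_n}$. (The empty product is $1$ on the empty word and $0$ on the others.) Only surjective colorings contribute to (\ref{sh}). So $\lambda(\Omega_\vb)=0$ if $\vb$ is shorter than $\va$, while for $\vb$ of length $n$
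$$\lambda(\Omega_\vb(t))=\sum_\kappa h_\kappa(t)\prod_it_i^{k_{\kappa(i)}},$$
summed over the permutations $\kappa$ with $b_i=a_{\kappa(i)}$ for all $i$. Thus, if $(\vb,k')$ is ordered and its size is at most that of $(\va,k)$, then $\lambda(v_{\vb,k'})=0$ unless $(\vb,k')=(\va,k)$. The $\kappa$ that contribute to $\lambda(v_{\va,k})$ only permute runs of equal modes. They have $h_\kappa(0)=1$, because a mode of $a$ is repeated in (\ref{mon}) only if $h(0)^{\pr aa}=1$. So $\lambda(v_{\va,k})$ is a positive integer. Given a nontrivial linear relation among the vectors (\ref{mon}), the functional of a term of largest size now yields a contradiction.
\end{proof}

\section{Algebra $\widetilde{\A}(g)$ and $\phi$-coordinated $V_{\A(h)}$-modules}

In this section, we prove (C). Let $g$ be a rational function with $g(z)g(1/z)=1$. The functions $g(z)$ and $g(1/z)$ have the same order at $z=1$, so this order is zero. Hence $h(z)=g(e^z)$ lies in $\C[[z]]$ and satisfies $h(z)h(-z)=1$. We are in case (II), and $z$ now denotes a single variable.

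\begin{thm}\label{thmC}
Every restricted $\widetilde{\A}(g)$-module $W$ has a unique $\phi$-coordinated $V_{\A(h)}$-module structure with
$$Y_W(e,x)=E(x),\qquad Y_W(f,x)=F(x),\qquad Y_W(\psi,x)=\Psi(x).$$
Conversely, these formulas make every $\phi$-coordinated $V_{\A(h)}$-module a restricted $\widetilde{\A}(g)$-module. The two categories of modules are isomorphic.
\end{thm}

\begin{proof}
Existence is Proposition \ref{fields} together with Lemma \ref{lassoc}. Uniqueness holds because (\ref{assoc}) determines $Y_W(a_nv,x)$ from $Y_W(a,x)$ and $Y_W(v,x)$.

Conversely, let $W$ be a $\phi$-coordinated module. For $a,b\in\B$, let $G_{ab}$ be the fraction in (\ref{assoc}) with $u=a$, $v=b$. By (\ref{Y}) we have $Y(a,z)b=\Omega_{ab}(z,0)$ and $Y(Y(b,-z)a,z)\vac=\Omega_{ba}(0,z)$. So (\ref{C1}) and (\ref{C2}) give
\begin{equation}\label{skew}
Y(a,z)b=h(-z)^{\pr ab}\,Y(Y(b,-z)a,z)\vac,\qquad Y(a,z)b\in c_{ab}z^{-1}\psi+V[[z]].
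\end{equation}
Condition (\ref{assoc}) with $v=\vac$ reads $Y_W(Y(u,z)\vac,x)=Y_W(u,xe^z)$. Hence $Y_W(\cdot,x)$ turns the first identity in (\ref{skew}) into
$$G_{ab}(xe^z,x)=g(e^{-z})^{\pr ab}\,G_{ba}(x,xe^z).$$
The substitution $(x_1,x_2)=(xe^z,x)$ is injective on $W((x_1,x_2))$, since each homogeneous component is a finite sum and the series $e^{nz}$ are linearly independent. Clearing denominators, we conclude that
\begin{equation}\label{G1}
G_{ab}(x_1,x_2)=g(x_2/x_1)^{\pr ab}\,G_{ba}(x_2,x_1).
\end{equation}

Write $G_{ab}=(x_1-x_2)^{-k}N$ with $N\in\Hom(W,W((x_1,x_2)))$ and with $k\ge1$ as small as possible. The coefficient of $z^{-k}$ in $G_{ab}(xe^z,x)=Y_W(Y(a,z)b,x)$ is $x^{-k}N(x,x)$, which is nonzero if $k>1$. So the second part of (\ref{skew}) forces $k=1$ and
\begin{equation}\label{G2}
\Res_{x_1=x_2}G_{ab}=c_{ab}\,x_2\,Y_W(\psi,x_2).
\end{equation}
By (\ref{G1}) and (\ref{G2}), identity (\ref{delta}) for $G_{ab}$ is exactly relation (\ref{rel}) for the fields $Y_W(a,x)\in\E(W)$. Thus $W$ is a restricted $\widetilde{\A}(g)$-module.

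By uniqueness, the two constructions are mutually inverse. By (\ref{YW}), a linear map that intertwines the three generating fields intertwines all vertex operators, so the morphisms agree as well.
\end{proof}

\end{document}
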